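\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\BZ{\mathbb{Z}}
\def\BF{\mathbb{F}}
\def\BR{\mathbb{R}}
\def\L{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\newcommand\ol[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Perfect groups acting on mod 2 homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mecchia and Zimmermann listed the finite nonsolvable groups that might act on a mod $2$ homology $3$-sphere, and left open which of them do. We settle this for all perfect groups. In particular $PSL_2(q)$ acts for every odd $q\geq5$, which completes the classification of the simple groups that act. The double cover of $A_7$ does not act, and a central product of two groups $SL_2(q)$ acts exactly when a coprimality condition holds. One ingredient is a homological form of the test for $2$-generators which Mason and Ng applied to groups with one involution.
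\end{abstract}

\medskip
\noindent Table of Contents\\
1.\ Introduction and statement of results.\\
2.\ Background and preliminary results.\\
3.\ Admissibility.\\
3.1\ Admissible actions.\\
3.2\ Admissibility and groups with one involution.\\
3.3\ Admissibility and groups of types II and III.\\
4.\ Parity and surgery.\\
4.1\ A parity formula.\\
4.2\ Surgery on admissible actions.\\
4.3\ Proof of the Main Theorem.\\
5.\ Realizations of some finite groups.

\section{Introduction and statement of results}

Let $M$ be a closed $3$-manifold having the same $\BF_2$-homology as $S^3$. We call $M$ a \emph{mod $2$ sphere}. The double cover of $S^3$ branched along any knot is an example. Our subject is the question of which finite groups act on such a manifold, where an action is always smooth, faithful and orientation-preserving.

\medskip
The two neighbouring questions have opposite answers. Every finite group acts freely on some rational homology $3$-sphere \cite{CL}, whereas $A_5$ is the only nonabelian simple group that acts on an integral one \cite{Z1}. For mod $2$ spheres, Mecchia and Zimmermann \cite{MZ1}, \cite{MZ2} reduced the nonsolvable groups to a list of candidates, in which the simple groups are the $PSL_2(q)$ with $q$ odd. Zimmermann \cite{Z2} found actions of $PSL_2(q)$ for various small $q$, and recorded the exact classification as an open problem. As far as we know, no infinite family of nonabelian simple groups had been shown to act.

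\medskip
We solve the problem for all perfect groups. Write $O(G)$ for the largest normal subgroup of $G$ of odd order, and $SL_2(q)\circ SL_2(q')$ for the central product in which the two centers are identified. The letters $q,q'$ denote odd prime powers $\geq5$, and the four-group counts as a dihedral group. A \emph{Lee group} is a semidirect product $\BZ_p\rtimes S$ in which $p$ is an odd prime, $S$ is a generalized quaternion $2$-group, and $C_S(\BZ_p)$ is a \emph{noncyclic} subgroup of index $2$ in $S$. These are the groups $Q(2^n,p,1)$, $n\geq4$, of Milnor \cite{Mi}, which were studied by Lee \cite{L}.

\medskip\noindent
\textbf{Main Theorem.} Let $G$ be a nontrivial finite perfect group. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ acts on a mod $2$ sphere.
\item[(b)] $G$ contains no Lee group, and $G$ has one of three types:
\begin{enumerate}
\item[I.] $G$ has exactly one involution.
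\item[II.] $G/O(G)\cong PSL_2(q)$, and the centralizer of an involution of $G$ is dihedral.
\item[III.] $G/O(G)\cong SL_2(q)\circ SL_2(q')$, $G$ has a central involution, and the centralizer of every other involution $t$ is $\la t\ra\times D$ with $D$ dihedral.
\end{enumerate}
\end{enumerate}

\medskip
When $O(G)=1$ this becomes a list. Let $n(q)$ be whichever of $q-1$ and $q+1$ is divisible by $4$.

\medskip\noindent
\textbf{Corollary.} The nonabelian finite simple groups that act on a mod $2$ sphere are precisely the groups $PSL_2(q)$, $q\geq5$ odd. The nontrivial perfect groups with $O(G)=1$ that act are precisely
$$
PSL_2(q),\qquad SL_2(q),\qquad SL_2(q)\circ SL_2(q')\ \text{ with }\gcd(n(q),n(q'))=4 .
$$

\medskip
Thus $2.A_7$ and infinitely many central products must be struck from the list in \cite{MZ1}. We also decide the question for every group with one involution, perfect or not (Theorem \ref{thmone}). The remaining imperfect groups are not classified here.

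\medskip
One step of the proof parallels work of Mason and Ng \cite{MN} on quasi-Hopf algebras. For a group $G$ with a unique subgroup $A$ of order $2$, they showed that the modularity of $D^\omega(G,A)$ can be read off from the restriction of the $3$-cocycle $\omega$ to $A$. By Artin--Tate periodicity \cite{CE}, this restriction is nontrivial just when $[\omega]$ contains a generator of the $2$-part of $H^3(G,\mathbb C^\times)$. We apply the same test to the fundamental class of a $G$-manifold. The property that it detects is now the projectivity of a certain $\BF_2G$-module, which we call \emph{admissibility}. In this form the property also makes sense for actions with fixed points. We construct admissible actions, and then remove their first homology by equivariant Dehn surgery. The obstruction to doing so is a parity. Twisting about the axis of an involution changes this parity, and that is what makes the groups $PSL_2(q)$ accessible.

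\medskip
Free actions have a long history, and we claim little novelty for that case. The parity obstruction for free actions is due to Milnor \cite{Mi}, Lee \cite{L} and Davis \cite{D}. Free actions on mod $2$ homology spheres of high dimension were constructed in \cite{P} and \cite{D}, and free actions in dimension $3$ are studied in \cite{AH} and \cite{SW}. Our algebraic treatment of surgery follows the pattern of \cite[Chapter 6]{W}. The new existence results are those for types II and III, where the fixed sets have codimension $2$.

\medskip
Section 2 collects preliminaries, and Section 3 constructs admissible actions. Section 4 carries out the surgery and proves the Main Theorem. The Corollary and some examples are in Section 5.

\section{Background and preliminary results}

Groups are finite. Unless otherwise stated, $M$ is a closed, connected, oriented $3$-manifold, and homology has coefficients in $\BF_2$. We put $\L=\BF_2G$ and write $J$ for its radical. The anti-automorphism of $\L$ extending $g\mapsto g^{-1}$ is $x\mapsto x^*$, and $\BF$ is an algebraic closure of $\BF_2$. The centralizer of $g$ is $C(g)$.

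\medskip
If $G$ acts on $M$, then point stabilizers embed in $SO(3)$. The points with nontrivial stabilizer form a graph, the \emph{singular set}. Its complement, the \emph{free part}, is connected.

On a mod $2$ sphere, Smith theory shows that an involution either acts freely or has a single circle as its fixed set. Borel's formula \cite[Chapter XIII]{B} then gives the following alternative for a four-group $V$:
\begin{equation}\label{borel}
\text{$V$ has exactly two fixed points, or exactly one involution of $V$ acts freely.}
\end{equation}

\begin{lem}\label{lemcircle}
Suppose that $C$ acts on $M$ and preserves a smooth circle. Let $B$ be the subgroup that preserves the orientation of the circle. Then $B$ is abelian, and every element of $C\setminus B$ is an involution which has fixed points and inverts $B$. In particular $C$ does not contain $Q_8$.
\end{lem}
\begin{proof}
The kernel of the action of $B$ on the circle acts by scalars on the normal bundle, which is a complex line bundle. So this kernel is central in $B$. The quotient is cyclic, so $B$ is abelian. An element of $C\setminus B$ fixes a point of the circle and reverses a tangent vector there, so it is a rotation through $\pi$. As the whole coset $C\setminus B$ consists of involutions, it inverts $B$.
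\end{proof}

We use the following case of the main result of \cite{MZ1}, and only for the implication (a)$\Rightarrow$(b).

\begin{thm}[Mecchia--Zimmermann]\label{thmMZ}
If a nontrivial perfect group $G$ acts on a mod $2$ sphere, then $G/O(G)$ is isomorphic to $PSL_2(q)$, $SL_2(q)$, $2.A_7$ or $SL_2(q)\circ SL_2(q')$.
\end{thm}

Call a four-group in $G$ \emph{generic} if it contains no central involution of $G$.

\begin{lem}\label{lemgroups}
Assume that $G/O(G)\cong PSL_2(q)$, or that $G/O(G)\cong SL_2(q)\circ SL_2(q')$ and $G$ has a central involution. Then the following hold.
\begin{enumerate}
\item[\rm(i)] The noncentral involutions form one conjugacy class, and each lies in a generic four-group.
\item[\rm(ii)] Each generic four-group is normalized, but not centralized, by an element of odd order.
\item[\rm(iii)] There is a central extension $\widetilde G$ of $G$ by $\BZ_2$ such that $H_2(\widetilde G;\BZ)$ has odd order and every generic four-group has preimage $Q_8$.
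\end{enumerate}
\end{lem}
\begin{proof}
By Sylow's theorem and the Frattini argument, (i) and (ii) may be checked in $G/O(G)$. In $SL_2(q)$ the elements of order $4$ are all conjugate, and each lies in a subgroup $\la i,j\ra\cong Q_8$. For every such pair $i,j$ there is an element of order $3$ that permutes $i,j,ij$ cyclically. This settles $PSL_2(q)$. In the central product, the noncentral involutions are the images of pairs $(i,i')$ of elements of order $4$. The generic four-groups are the images of the groups $\la(i,i'),(j,j')\ra$ with $\la i,j\ra\cong\la i',j'\ra\cong Q_8$. So (i) and (ii) hold there too.

For (iii), pull back the double cover $SL_2(q)$ or $SL_2(q)\times SL_2(q')$ of $G/O(G)$. These two groups are perfect and have Schur multipliers of odd order. A normal subgroup of odd order does not affect the $2$-part of the homology.
\end{proof}

The last preliminary result is a variant of a theorem of Gow and Willems \cite{GW}; see also \cite{GM}. We include a proof. Here a \emph{form} is a $G$-invariant symmetric bilinear form, $W^\vee$ is the dual of $W$, and $\chi_V$ is the $\BF$-valued trace function of $V$. An element of $G$ is \emph{strongly real} if it equals $st$ with $s^2=t^2=1$.

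\begin{lem}\label{lemforms}
Let $W$ be a self-dual projective $\L$-module. Suppose that $\dim\Hom_G(W,V)$ is even for each self-dual simple $\BF G$-module $V$ such that $\chi_V$ vanishes on the strongly real elements. Then $W$ carries a nondegenerate form.
\end{lem}
\begin{proof}
A module $P\oplus P^\vee$ always has a nondegenerate form. So it suffices to prove the following: a self-dual indecomposable projective $\L$-module $P$ with no nondegenerate form has even multiplicity in $W$.

Every form on $P$ induces the zero map between the heads of $P$ and $P^\vee$. This condition is linear, so it persists over $\BF$. Hence no nonzero summand of $P\otimes\BF$ has a nondegenerate form. Now $P\otimes\BF$ is a self-dual sum of pairwise nonisomorphic projective covers $P(V)$. It follows that each such $V$ is self-dual and that $P(V)$ has no nondegenerate form. The multiplicity of $P$ in $W$ is $\dim\Hom_G(W,V)$, so we need only show that $\chi_V(st)=0$ when $s^2=t^2=1$.

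Let $b$ be a nonzero invariant bilinear form on $V$. It is unique up to a scalar, hence symmetric, and $x^*$ acts on $V$ as the adjoint of $x$. Suppose that $t^2=1$ and $b(tv,v)\neq0$ for some $v$. Choose a primitive idempotent $e\in\BF G$ with $e^*V=\BF v$. Then $ete^*$ acts nontrivially on $V$, so right multiplication by it is an isomorphism $\BF Ge\to\BF Ge^*$. Therefore the coefficient of $1$ in $xty^*$ defines a nondegenerate form on $\BF Ge\cong P(V)$, a contradiction.

Thus $b(t\,\cdot,\cdot)$ is alternating, which means that $t$ acts on $V$ as $x+x^*$ for some $x$. Since $s^*=s$, we get $\chi_V(st)=\tr(sx)+\tr(sx^*)=2\tr(sx)=0$.
\end{proof}

\section{Admissibility}

In this Section $G$ acts on $M$.

\subsection{Admissible actions}
A \emph{generating link} is a nonempty union $U\subset M$ of disjoint solid tori, permuted freely by $G$, such that $H_1(U)\to H_1(M)$ is onto. Such links exist by general position. Let $X$ be the closure of $M\setminus U$. Then $H_1(\partial X)\to H_1(X)$ is onto, because $H_1(X,\partial X)=H_1(M,U)$ injects into $H_0(U)$.

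We call the action \emph{admissible} if $H_1(X)$ is a projective $\L$-module for some generating link. Admissibility passes to subgroups. Every action on a mod $2$ sphere is admissible, because $H_1(X)$ is then free by Alexander duality.

Let $M_U$ be the space obtained by collapsing each component of $U$ to a point. Duality gives
$$
H_0(M_U)=H_3(M_U)=\BF_2,\qquad H_1(M_U)=0,\qquad H_2(M_U)\cong H^1(X).
$$

\begin{lem}\label{lemmap}
Let $P\subseteq G$ be a $2$-group which also acts linearly on $S^3$. Suppose that there is a $P$-map $f:M_U\to S^3$ of odd degree which restricts to a homeomorphism between the singular sets of $P$. Then $H_1(X)$ is projective over $\BF_2P$.
\end{lem}
\begin{proof}
The algebraic mapping cone of $f$ is quasi-isomorphic to the cone formed from chains relative to the singular sets. The latter is a bounded complex of free modules. Its only nonzero homology group is $H_2(M_U)$, which therefore has finite projective dimension. Over a group algebra such a module is projective, and so is its dual.
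\end{proof}

\subsection{Admissibility and groups with one involution}
The next result is the homological counterpart of the criterion in \cite{MN}. For a subgroup $K$ that acts freely, we write $[M/K]$ for the image of the fundamental class in $H_3(K;\BZ)$.

\begin{thm}\label{thmgen}
Suppose that $G$ acts freely on $M$ and has a unique subgroup $A$ of order $2$. Let $P$ be a Sylow $2$-subgroup. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] The action is admissible.
\item[\rm(b)] $[M/A]\neq0$.
\item[\rm(c)] $[M/P]$ generates $H_3(P;\BZ)$.
\end{enumerate}
\end{thm}
\begin{proof}
As $P$ is cyclic or generalized quaternion, it embeds in $SU(2)$. The group $H_3(P;\BZ)$ is cyclic of order $|P|$ with generator $[S^3/P]$, and likewise for $A$. Fix any generating link. Since $P$ acts freely on $M_U$ and $S^3$ is $2$-connected, there is a $P$-map $M_U\to S^3$, say of degree $d$. Then $[M/P]=d[S^3/P]$ and $[M/A]=d[S^3/A]$. So (b) and (c) both say that $d$ is odd. They imply (a) by Lemma \ref{lemmap}, because projectivity can be tested on $P$.

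Assume (a), and take a link for which $H_1(X)$ is projective. Let $w$ generate $H^1(A)$, and consider the spectral sequence $H^p(A;H^q(M_U))\Rightarrow H^{p+q}(M_U/A)$. Row $1$ is zero, and row $2$ is concentrated in column $0$. If $w^3=d_3x$, then $w^4=d_3(wx)=0$ in $E_3^{4,0}=H^4(A)$, which is false. So $w^3$ is nonzero in $H^3(M_U/A)=H^3(M/A)$, and (b) holds.
\end{proof}

\begin{cor}\label{corone}
A group with one involution has a free admissible action.
\end{cor}
\begin{proof}
Form the connected sum of $S^3/P$ with enough copies of $S^1\times S^2$ that the inclusion $P\subseteq G$ extends to a surjection of the fundamental group onto $G$. Let $M$ be the corresponding cover. It is freely $G$-bordant to $G\times_PS^3$. As $A$ is central, $[M/A]=[G:P]\,[\BR P^3]\neq0$.
\end{proof}

\subsection{Admissibility and groups of types II and III}

\begin{thm}\label{thmadm}
A group $G$ of type II or III has an admissible action in which each noncentral involution fixes a circle and the central involution, if there is one, acts freely.
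\end{thm}
\begin{proof}
Fix a noncentral involution $t$. In type II, let $s_1,s_2\neq t$ be involutions that generate $C(t)$. In type III, let $s_1,s_2$ be involutions that generate $D$, and let $z$ be the central involution of $G$. Here $|D|\geq8$, as one sees in $G/O(G)$, so $z$ is congruent modulo $\la t\ra$ to the half-turn in $D$.

In both types $V_i=\la t,s_i\ra$ is generic, and its centralizer in $C(t)$ is a $2$-group. By Lemma \ref{lemgroups}(ii), $V_i$ therefore lies in a subgroup $T_i\cong A_4$ of $G$.

\medskip
Step (I). \emph{The singular set.} Let $T_i$ act on a $3$-ball $B_i$ as the rotation group of a tetrahedron. The six ends of the involution axes are permuted transitively by $T_i$, with stabilizers of order $2$. To
$$
(G\times_{T_1}B_1)\ \sqcup\ (G\times_{T_2}B_2)
$$
attach the $1$-handles $G\times_{\la t\ra}(D^2\times[0,1])$, where $t$ rotates $D^2$ through $\pi$. The handle indexed by the trivial coset joins an end of the $t$-axis of $B_1$ to an end of the $t$-axis of $B_2$. Next, equivariantly attach $1$-handles with stabilizers of order $3$, joining the two ends of each axis of order $3$. We choose all attaching maps to be compatible with a $G$-invariant orientation. The result is a compact $G$-manifold $N$, and $G$ acts freely on $\partial N$.

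The handles fixed by $t$ are indexed by $C(t)/\la t\ra$. The balls preserved by $t$ are indexed by the two sets $C(t)/V_i$, because the involutions of $T_i$ are conjugate in $T_i$. Thus $\Fix(t)$ is the coset graph of the group $C(t)/\la t\ra$ with respect to its generating involutions $s_1,s_2$. This is a single circle, on which the group acts faithfully with $s_1$ and $s_2$ as reflections. By Lemma \ref{lemgroups}(i), every noncentral involution fixes exactly one circle. In type III, $z$ lies in no stabilizer.

\medskip
Step (II). \emph{Closing up.} The surface $\partial N/G$ has genus $2$. It is the union of two punctured tori $F_1,F_2$ along a curve with holonomy $t$, and the holonomy of $F_i$ lies in $T_i$. So its class $\sigma\in H_2(G;\BZ)$ comes from $H_2(T_1*_{\la t\ra}T_2;\BZ)$. This is a finite $2$-group by the Mayer--Vietoris sequence, since $H_2(A_4;\BZ)=\BZ_2$.

Lift the holonomy of $F_i$ to $\widetilde G$ in any way. The boundary of $F_i$ is a commutator, so it receives a lift $\tau_i$ of $t$ that does not depend on the choice. The holonomy of $\partial N/G$ lifts to $\widetilde G$ if $\tau_1=\tau_2$. Now in Step (I) we could use either end of the $t$-axis of $B_2$. Changing the end conjugates the holonomy of $F_2$ by $s_2$. This replaces $\tau_2$ by the other lift of $t$, because the preimage of $V_2$ is $Q_8$. So we may assume that the holonomy lifts. Then $\sigma$ also comes from $H_2(\widetilde G;\BZ)$, which has odd order, and hence $\sigma=0$.

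Since $H_2(G;\BZ)$ is the oriented bordism group of $BG$ in dimension $2$, we may close up $N$ by a free $G$-manifold. After equivariant connected sums in the free part, we obtain a closed connected $G$-manifold $M$ with the same singular set as $N$.

\medskip
Step (III). \emph{Admissibility.} Fix a generating link. By Chouinard's theorem \cite{Ch}, it suffices to show that $H_1(X)$ is projective over each maximal elementary abelian $2$-subgroup $\Omega$. We may assume that $t\in\Omega\subseteq C(t)$.

In type II, $\Omega$ is a four-group, and it acts on the circle of each of its involutions by a reflection. So its singular set consists of two fixed points and six arcs joining them. This is the singular set in $S^3$ of the diagonal subgroup of $SO(3)\subset SO(4)$.

In type III, $\Omega$ has order $8$ and contains $z$. If $t'\in\Omega$ is a noncentral involution, then $\Omega/\la t'\ra$ acts faithfully on $\Fix(t')$, with $z$ as the half-turn and the other two involutions as reflections. So each of the four generic four-groups in $\Omega$ has two fixed points, which $z$ interchanges. Any two of these eight points that are not interchanged by $z$ are joined by exactly one arc. This is the singular set in $S^3$ of the diagonal subgroup of $SO(4)$, with $z$ acting as $-1$.

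In either type we have an $\Omega$-homeomorphism $f$ of singular sets. Choose $p\in\Fix(t)$ with stabilizer $\la t\ra$ in $\Omega$, and extend $f$ to be an equivariant diffeomorphism near the orbit of $p$. All remaining cells are free and $S^3$ is $2$-connected, so $f$ extends to an $\Omega$-map $M_U\to S^3$. We may arrange that the collapsed points miss the orbit of $f(p)$, and that $f$ is transverse to this orbit on the free part. The preimages of $f(p)$ other than $p$ lie in the free part, where $t$ pairs them off. So $f$ has odd degree, and Lemma \ref{lemmap} applies.
\end{proof}

\section{Parity and surgery}

\subsection{A parity formula}
In this Subsection $K=\la g\ra\rtimes S$, where $g$ has odd order $m>1$ and $S$ is a $2$-group with one involution. We assume that $S_0=C_S(g)$ has index $2$ in $S$, and that the elements of $S\setminus S_0$ invert $g$. The permutation module of $K$ on $K/S$ is an orthogonal sum
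\begin{equation}\label{perm}
\BF[K/S]=\BF\oplus\bigoplus R_\psi ,
\end{equation}
taken over the pairs $\{\psi,\psi^{-1}\}$ of nontrivial characters $\la g\ra\to\BF^\times$. Here $R_\psi$ is the span of the functions $\psi$ and $\psi^{-1}$. It carries a nondegenerate alternating form, and its restriction to $S$ is $\BF[S/S_0]$.

For free actions, the following is the semicharacteristic argument of \cite{L} and \cite{D}.

\begin{thm}\label{thmparity}
Suppose that $K$ acts admissibly on $M$ and that $S$ acts freely. Then
$$
\dim\Hom_K(H_1(M),R_\psi)\equiv1+\dim H^1(S_0;\BF_2)\pmod 2 .
$$
The right-hand side is even if $S_0$ is cyclic and nontrivial, and odd otherwise.
\end{thm}
\begin{proof}
Step (I). \emph{We may assume that $K$ acts freely.} Point stabilizers lie in $\la g\ra$, so the singular set is a link. Let $B$ be the stabilizer of one of its components. No involution has a fixed point, so $B$ is abelian by Lemma \ref{lemcircle}. Hence $B$ is cyclic, as are all abelian subgroups of $K$.

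The group $B$ acts on the boundary torus $T$ of a tubular neighbourhood by translations. For each prime $r$ dividing $|B|$, its subgroup of order $r$ determines a line in $H_1(T;\BZ_r)$. It acts freely on the Dehn filling along a primitive class $\mu'$ if $\mu'$ avoids each of these lines. For $r=2$ the meridian $\mu$ has this property. Choose $\mu'\equiv\mu\pmod2$ having the property for every $r$, and refill equivariantly. Since the slope has not changed modulo $2$, neither have the modules $H_1(M)$ and $H_1(X)$. So we reach a free admissible action with the same first homology.

\medskip
Step (II). \emph{A bordism invariant.} Put $R=R_\psi$. For a closed oriented $3$-manifold $N$ over $BK$, define
$$
\kappa(N)=\dim H^0(N;R)+\dim H^1(N;R)\pmod2 .
$$
Suppose that $N=\partial Y$ over $BK$, with $Y$ compact and oriented. By duality and the exact sequence of $(Y,N)$, $\kappa(N)$ is congruent to $2\chi(Y)$ plus the rank of the intersection form on $H^2(Y,N;R)$.

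Let $Y'$ be the cover of $Y$ with fibre $K/S$. Then (\ref{perm}) splits $H^2(Y',\partial Y';\BF)$ orthogonally. The Wu class $w_2(Y')$ is pulled back from $Y$, so it pairs trivially with the summand $H^2(Y,N;R)$. The intersection form on this summand is therefore alternating, and $\kappa(N)=0$. Thus $\kappa$ is a homomorphism $H_3(K;\BZ)\to\BZ_2$.

\medskip
Step (III). We have $H^*(K;R)=0$, because the normal subgroup $\la g\ra$ has odd order and fixes no nonzero vector. Hence $\kappa(M/K)$ is the left-hand side of the asserted congruence. The image of $[M/S]$ in $H_3(K;\BZ)$ is $m[M/K]$. By Theorem \ref{thmgen}, $[M/S]$ is an odd multiple of $[S^3/S]$. Therefore
$$
\kappa(M/K)=\kappa(S^3/S)=\dim H^0(S^3/S_0)+\dim H^1(S^3/S_0)=1+\dim H^1(S_0).
$$
Finally, $\dim H^1(S_0)$ is $0$, $1$ or $2$ according as $S_0$ is trivial, nontrivial cyclic or generalized quaternion.
\end{proof}

\begin{cor}\label{cornec}
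If $G$ acts on a mod $2$ sphere, then $G$ contains no Lee group, and every involution that acts freely is central.
\end{cor}
\begin{proof}
The involution of a Lee group cannot fix a circle, by Lemma \ref{lemcircle}. So the subgroup $S$ acts freely, which contradicts Theorem \ref{thmparity}.

Suppose that two distinct involutions act freely. They generate a dihedral group in which every reflection acts freely. If this is a $2$-group, it contains a four-group with two reflections, contrary to (\ref{borel}). Otherwise it contains $\BZ_p\rtimes\BZ_2$ for an odd prime $p$, contrary to Theorem \ref{thmparity} with $S_0=1$. So a freely acting involution is equal to all of its conjugates.
\end{proof}

\subsection{Surgery on admissible actions}
Let $U$ be a generating link with $k$ orbits of components. Choose a meridian $m_i$ and a longitude $\ell_i$ on one component in each orbit. Then
$$
H:=H_1(\partial X)=E\oplus E',\qquad E=\bigoplus_{i=1}^k\L m_i,\qquad E'=\bigoplus_{i=1}^k\L\ell_i .
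$$
The intersection form $\la\ ,\ \ra$ vanishes on $E$ and on $E'$, and it puts them in duality. Let $L$ be the kernel of $H\to H_1(X)$. Then $L=L^\perp$ and $H_1(M)=H/(L+E)$.

A $\L$-map $\Phi:E'\to E$, $\ell_i\mapsto\sum_j\Phi_{ij}m_j$, is called \emph{symmetric} if $\la\Phi x,y\ra$ is symmetric in $x,y$. This means that $\Phi_{ji}=\Phi_{ij}^*$. We write $\tau_\Phi$ for the automorphism of $H$ which fixes $E$ and sends $y\in E'$ to $y+\Phi y$.

\begin{lem}\label{lemtwist}
Assume that every noncentral involution of $G$ has a fixed point, and let $\Phi$ be symmetric. Then there is a symmetric $\Phi'\equiv\Phi\pmod J$ with the following property. Equivariant Dehn surgeries in the free part turn $X$ into a $G$-manifold $X'$, with the same boundary and singular set, such that $H\to H_1(X')$ is onto with kernel $\tau_{\Phi'}(L)$.
\end{lem}
\begin{proof}
We use pairs $(C,v)$ of two kinds. In the first, $C=1$ and $v\in E$ is arbitrary. In the second, $C$ is the cyclic stabilizer of a general point on the axis of an involution $t$, and $v=\sum_{h\in C}hm_i$.

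Take a small $C$-invariant disc, which in the second case is transverse to the axis. Join it equivariantly, by thin bands in the free part, to collars of meridians whose sum is $v$. This gives a $C$-invariant planar surface, bounded by these meridians and by one interior curve $c$. By general position, the surface is disjoint from its translates by elements outside $C$.

Let $\lambda$ be the longitude of $c$ determined by the surface, and let $\mu$ be the meridian of $c$. Remove an invariant tubular neighbourhood of $Gc$ to get $X_0$, and refill along the translates of $\mu+\lambda$ to get $X'$. The group $C$ acts on the boundary torus by translation along $\lambda$, which is a longitude of the new solid torus. So $G$ acts freely on the new solid tori.

The group $H_1(X_0)$ is generated by $H$ and the classes $g\mu$, and it satisfies the relations
$$
g\lambda=gv\quad(g\in G/C),\qquad\qquad x=\sum_{g\in G/C}\la x,gv\ra\,g\mu\quad(x\in L).
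$$
The first relation comes from the planar surface. For the second, note that a surface in $X$ bounded by $x$ meets $gc$ in $\la x,gv\ra$ points modulo $2$, since $gc$ is homologous to $gv$. These relations span a subspace of half the dimension of $H_1(\partial X_0)$, so there are no others. Setting $g\mu=g\lambda$, we find that $H\to H_1(X')$ is onto. Its kernel is the image of $L$ under the map
$$
x\mapsto x+\sum_{g\in G/C}\la x,gv\ra\,gv .
$$

This map has the form $\tau_\Psi$. If $C=1$ and $v=\sum v_jm_j$, then $\Psi_{ij}=v_i^*v_j$. For a pair of the second kind, the only nonzero entry is $\Psi_{ii}=\sum_{h\in C}h$. The surgeries can be repeated, and the matrices $\Psi$ then add.

Let $e_{ij}$ be the matrix units. The choices $v=m_i$, $v=m_i+gm_j$ and $v=m_i+gm_i$ yield
$$
e_{ii},\qquad ge_{ij}+g^{-1}e_{ji},\qquad(g+g^{-1})e_{ii}.
$$
Since $t$ is the only involution of $C$, the pairs of the second kind then yield $te_{ii}$ for every noncentral involution $t$. So we obtain every symmetric matrix in which no central involution occurs on the diagonal. A central involution is congruent to $1$ modulo $J$, and the Lemma follows.
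\end{proof}

We can now prove the main result of this Section.

\begin{thm}\label{thmsurgery}
Suppose that $G$ contains no Lee group and acts admissibly on $M$. Assume that:
\begin{enumerate}
\item[\rm(i)] every noncentral involution has a fixed point;
\item[\rm(ii)] $G$ has at most one central involution, and it acts freely;
\item[\rm(iii)] an element of odd order that commutes with a noncentral involution is inverted by some involution.
\end{enumerate}
Then $G$ acts on a mod $2$ sphere with the same singular set.
\end{thm}
\begin{proof}
Choose $U$ so that $H_1(X)$ is projective.

\medskip
Step (I). \emph{$L\cong\L^k$.} The map $H^1(X)\to H^1(\partial X)$ is injective, so $H_2(X)\cong H^1(X,\partial X)\cong\L^k/\BF_2$. At an element $g$ of odd order, the Brauer character of $\sum(-1)^iH_i(X)$ takes the value $\chi(X^g)$. This is zero, because $X^g$ is either $X$ or a union of circles. So the projective module $H_1(X)$ has the same Brauer character as $\L^k$, and is isomorphic to $\L^k$. Since $H\cong L\oplus H_1(X)$, also $L\cong\L^k$.

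\medskip
Step (II). \emph{A normal form.} Let bars denote images in $H/JH$. Write $E=Q_0\oplus Q_1$ with $\ol{Q_0}=\ol L\cap\ol E$, and put
$$
W_0=E'\cap Q_1^\perp,\qquad W=E'\cap Q_0^\perp .
$$
Then $E'=W_0\oplus W$, where $W_0$ is dual to $Q_0$ and $W$ is dual to $Q_1$.

The $\L$-valued pairing $\sum_g\la x,gy\ra g$ descends to $H/JH$. There it vanishes on $\ol L$ and on $\ol E$, and it pairs $\ol{W_0}$ perfectly with $\ol{Q_0}\subseteq\ol L$. Hence $\ol L\cap(\ol{W_0}\oplus\ol{Q_1})=0$. Counting dimensions and using Nakayama's lemma, we get $H=L\oplus W_0\oplus Q_1$. So $L$ is the graph of a map
$$
\Theta:Q_0\oplus W\to W_0\oplus Q_1 .
$$
The pairing $\la\Theta x,y\ra$ is symmetric because $L=L^\perp$. Also $\Theta(Q_0)\subseteq JH$, because $\ol{Q_0}\subseteq\ol L$. Let $\Theta_0:Q_0\to W_0$ and $\Theta_1:W\to Q_1$ be the diagonal components of $\Theta$.

By Step (I), $Q_0\oplus W\cong L\cong Q_0\oplus Q_1$. Therefore $W\cong Q_1\cong W^\vee$. Moreover $H_1(M)=H/(L+E)\cong\coker\Theta_0$. Extending $\Theta_0$ by zero on $Q_1$, we obtain a symmetric map $B:E\to E'$ with
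\begin{equation}\label{present}
\coker B\cong H_1(M)\oplus W .
\end{equation}

\medskip
Step (III). \emph{Local parities.} Let $g$ be an element of odd order that is conjugate to $g^{-1}$ but is not strongly real. Let $S$ be a Sylow $2$-subgroup of
$$
C^*(g)=\{x\in G\mid xgx^{-1}=g^{\pm1}\},
$$
and put $K=\la g\ra\rtimes S$. No involution inverts $g$, so every involution of $S$ centralizes $g$. By (iii) and (ii), $S$ has just one involution $z$, which is central in $G$ and acts freely. Now $S_0=C_S(g)$ contains $z$, and it is cyclic because $G$ contains no Lee group. By Theorem \ref{thmparity}, $\dim\Hom_K(H_1(M),R_\psi)$ is even for every $\psi\neq1$.

Regard $E$ and $E'$ as free $\BF_2K$-modules of rank $n$, with dual bases. Then $B$ has a matrix satisfying $B_{ji}=B_{ij}^*$. Let $b$ be the alternating form on $R_\psi$. The space $\Hom_K(\coker B,R_\psi)$ is the radical of the symmetric form $\sum b(r_i,B_{ij}r_j')$ on $R_\psi^n$. Each $B_{ii}$ is a sum of terms $1$, $z$ and $h+h^{-1}$, and $z$ acts trivially on $R_\psi$. So this form is alternating, and its radical has even dimension. By (\ref{present}),
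\begin{equation}\label{localeven}
\dim\Hom_K(W,R_\psi)\equiv0\pmod2 .
\end{equation}

\medskip
Step (IV). \emph{$W$ has a nondegenerate form.} The functions $\chi_V$, with $V$ simple, are a basis of the $\BF$-valued class functions on the elements of odd order. Since $W$ is projective, there is a linear functional $\varphi$ on this space with $\varphi(\chi_R)=\dim\Hom_G(W,R)\bmod2$ for all modules $R$. Let $\delta_g$ be the characteristic function of the class of $g$. Since $W$ is self-dual, $\varphi(\delta_g+\delta_{g^{-1}})=0$ for every $g$.

Now take $g$ and $K$ as in Step (III). On $\la g\ra$, the characteristic function of $\{g,g^{-1}\}$ is
$$
\sum_{\{\psi,\psi^{-1}\}}\bigl(\psi(g)+\psi(g)^{-1}\bigr)\chi_{R_\psi}.
$$
Inducing this function from $K$ to $G$ gives $[C^*(g):K]\,\delta_g=\delta_g$. So $\varphi(\delta_g)=0$, by (\ref{localeven}) and Frobenius reciprocity.

Suppose that $V$ is self-dual and that $\chi_V$ vanishes on the strongly real elements. Then $\chi_V$ is a linear combination of functions of the two kinds just considered, so $\varphi(\chi_V)=0$. By Lemma \ref{lemforms}, $W$ has a nondegenerate form. We view this form as a symmetric isomorphism $\gamma:W\to Q_1$.

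\medskip
Step (V). \emph{The surgery.} Define a symmetric map $\Phi:E'\to E$ to be $0$ on $W_0$ and $\Theta_1+\gamma$ on $W$. Consider the projection of $\tau_\Phi(L)$ to $E$ along $E'$. For $w\in W$, the element $\tau_\Phi(w+\Theta w)$ projects to $\gamma w$. For $x\in Q_0$, the element $\tau_\Phi(x+\Theta x)$ projects to $x$ modulo $JE$. So the projection is onto modulo $J$.

Take $\Phi'$ and $X'$ as in Lemma \ref{lemtwist}. By Nakayama's lemma, $\tau_{\Phi'}(L)+E'=H$. Let $M'$ be the Dehn filling of $X'$ along the translates of the $\ell_i$. The action extends to $M'$, and $G$ permutes the new solid tori freely. Finally,
$$
H_1(M')=H/(\tau_{\Phi'}(L)+E')=0 . \qedhere
$$
\end{proof}

\subsection{Proof of the Main Theorem}
We begin with type I, where perfectness is not needed.

\begin{thm}\label{thmone}
A group $G$ with one involution acts on a mod $2$ sphere if and only if it contains no Lee group. In that case it acts freely on one.
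\end{thm}
\begin{proof}
Necessity is part of Corollary \ref{cornec}. For sufficiency, apply Theorem \ref{thmsurgery} to the free action provided by Corollary \ref{corone}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(b)$\Rightarrow$(a). Type I is covered by Theorem \ref{thmone}. For types II and III, the action of Theorem \ref{thmadm} satisfies (i) and (ii) of Theorem \ref{thmsurgery}. Condition (iii) holds because $s_1$ inverts every element of odd order in $C(t)$.

\medskip
(a)$\Rightarrow$(b). By Corollary \ref{cornec}, $G$ contains no Lee group, and each noncentral involution fixes a circle. We go through the cases of Theorem \ref{thmMZ}.

Unless $G/O(G)\cong PSL_2(q)$, the central involution of $G/O(G)$ lifts to an involution $z$ that lies in a subgroup $Q_8$ of $G$. By Lemma \ref{lemcircle}, $z$ acts freely, and so it is central. If $G/O(G)$ is $SL_2(q)$ or $2.A_7$, it follows that $G$ has type I. In the other two cases Lemma \ref{lemgroups} applies.

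Let $t$ be a noncentral involution, and let $V$ be a generic four-group containing it. By (\ref{borel}), $V$ has exactly two fixed points. Let $x$ be one of them. The element of odd order in Lemma \ref{lemgroups}(ii) must fix $x$. So the stabilizer $G_x\subset SO(3)$ is $A_4$, $S_4$ or $A_5$.

Suppose that $G_x\cong S_4$. A nonnormal four-group in $G_x$ is generic, because its involutions have fixed points. The same argument then shows that it is normalized, but not centralized, by an element of odd order in $G_x$. This is false in $S_4$. So $G_x$ is $A_4$ or $A_5$, and the only nontrivial rotation in $G_x$ about the axis of $t$ is $t$ itself.

It follows that $C(t)/\la t\ra$ acts faithfully on the circle $\Fix(t)$, and that $V/\la t\ra$ acts as a reflection. By Lemma \ref{lemcircle}, $C(t)=B\rtimes\la s\ra$, where $B$ is abelian, $B/\la t\ra$ is cyclic, and the involution $s$ inverts $B$.

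Suppose that $G/O(G)\cong PSL_2(q)$. Then every four-group is generic and so has fixed points. But an element of $B\setminus\la t\ra$ has no fixed point on $\Fix(t)$. Hence $t$ is the only involution of $B$. So $B$ is cyclic, and $G$ has type II.

In the remaining case $z\in B$, because $z$ acts freely. Thus $B$ is not cyclic, and $B=\la t\ra\times\la r\ra$ for some $r$. Then $C(t)=\la t\ra\times\la r,s\ra$, and $G$ has type III.
\end{proof}

\section{Realizations of some finite groups}

\begin{proof}[Proof of the Corollary]
We test the four families of Theorem \ref{thmMZ} against condition (b).

In $PSL_2(q)$ the centralizer of an involution is dihedral of order $n(q)$, and there is no quaternion subgroup. So $PSL_2(q)$ acts.

In $SL_2(q)$ every noncentral element has an abelian centralizer, so there is no Lee subgroup. Hence $SL_2(q)$ acts.

The group $A_7$ has a dihedral Sylow $2$-subgroup that normalizes the group generated by a $3$-cycle. The elements of this Sylow subgroup that centralize the $3$-cycle form a four-group. Passing to $2.A_7$, we obtain a Lee group with $p=3$, $|S|=16$ and $C_S(\BZ_3)\cong Q_8$. So $2.A_7$ does not act.

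Let $G=SL_2(q)\circ SL_2(q')$, and let $t$ be the image of $(i,i')$. The centralizers $Z$ of $i$ and $Z'$ of $i'$ are cyclic, of orders $n(q)$ and $n(q')$. We have $C(t)=(Z\circ Z')\rtimes\la s\ra$, where $s$ inverts $Z\circ Z'$. Since $Z\circ Z'$ contains $t$ and the central involution, it is not cyclic. So $G$ has type III exactly when the group
$$
(Z\circ Z')/\la t\ra=(Z\times Z')/\la(i,i')\ra
$$
is cyclic. This group has order $n(q)n(q')/4$, and its exponent divides the least common multiple of $n(q)$ and $n(q')$. So it can be cyclic only if $\gcd(n(q),n(q'))=4$. Conversely, suppose that the greatest common divisor is $4$, and say that $8\nmid n(q)$. Then the group is isomorphic to $O(Z)\times Z'$, which is cyclic.

It remains to see that such a $G$ contains no Lee group $\la g\ra\rtimes S$. The involution of $S$ would be central in $G$, because $C(t)$ has no quaternion subgroup. An element whose square is the central involution lies in one of the two factors. Since $S$ is generated by elements of order $4$, each of which is either in the center of a fixed maximal cyclic subgroup or fails to commute with its elements of order $4$, all of $S$ would lie in one factor. Then $g$ would lie in the same factor, because $S$ inverts it. But $SL_2(q)$ contains no Lee group.
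\end{proof}

\begin{example}
Since $n(5)=4$, the group $SL_2(q)\circ SL_2(5)$ acts for every $q$. For $q=5$ we recover a subgroup of $SO(4)$. The group $SL_2(7)\circ SL_2(11)$ also acts. On the other hand, $SL_2(7)\circ SL_2(9)$ and $SL_2(11)\circ SL_2(13)$ do not, and $SL_2(q)\circ SL_2(q)$ acts only when $q=5$.
\end{example}

\begin{example}
For a prime $p\geq5$, the group $SL_2(\BZ/p^k)/\{\pm1\}$ is perfect. The centralizer of an involution in it is dihedral of order $p^{k-1}n(p)$, and it has no quaternion subgroup. So it has type II and acts on a mod $2$ sphere.
\end{example}

\begin{remark}
Among the perfect groups with one involution that are listed in \cite{MN}, the groups $SL_2(q)$ and $6.A_6$ act freely on mod $2$ spheres, whereas $2.A_7$ and $6.A_7$ do not act at all. Indeed, an element of odd order in $6.A_6$ that commutes with a subgroup $Q_8$ is central, while the Lee subgroup of $2.A_7$ lifts to $6.A_7$ by coprime action. All of these groups have admissible actions, by Corollary \ref{corone}. It is the parity in Theorem \ref{thmparity} that separates them.
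\end{remark}

\end{document}
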